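# Integrators that conserve both energy and phase-space volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Hamiltonian flow conserves energy and phase-space volume. In 2006 Tupper proved that, with $n=1$ degree of freedom, no integrator using finitely many values of the Hamiltonian and its derivatives can conserve both, even for $H=\frac12|p|^2+U(q)$. He left $n\ge2$ open and conjectured a similar result. We show that the answer depends on the class of Hamiltonians. For arbitrary $H$, the impossibility holds in every dimension. For $H=\frac12|p|^2+U(q)$, it fails for every $n\ge2$. For $n\ge3$ we construct smooth, reversible, globally defined integrators of every even order that conserve the true energy and Lebesgue measure exactly. They require only scalar root-finding and have no step-size restriction when $U$ is convex. The construction applies the auxiliary-scalar lift of Li, Li and Shang to the polar radius of two physical momenta.

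## 1. Introduction

### 1.1 The problem and previous results

By the theorem of Ge and Marsden [1], an integrator cannot in general be both symplectic and energy-conserving. For statistical mechanics the relevant requirement is weaker: a map that conserves energy and *volume* preserves the microcanonical and Gibbs measures exactly. Tupper [2, 3] asked whether an integrator can do this. The question needs a definition that excludes the exact flow.

**Definition.** Let $\mathcal C$ be a class of smooth Hamiltonians on $\mathbb R^{2n}$. An integrator $(H,h,z)\mapsto\Psi_h^H(z)$ is *finitely determined on $\mathcal C$* if, for each $H\in\mathcal C$ and each admissible $h$ and $z$, there are finitely many points $z_j$ and multi-indices $\alpha_j$ such that
$$
\widetilde H\in\mathcal C,\quad \partial^{\alpha_j}\widetilde H(z_j)=\partial^{\alpha_j}H(z_j)\ \text{ for all }j
\quad\Longrightarrow\quad \Psi_h^{\widetilde H}(z)=\Psi_h^H(z).
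$$

This is Tupper's notion of a "computationally reasonable" integrator [3], with the class made explicit. He includes implicit methods, because a solution of their equations can be checked from finitely many values. The class serves to make that solution unique. Methods requiring exact integrals of $H$ are excluded.

Tupper proved that for $n=1$ no consistent, continuous, finitely determined integrator conserves both energy and volume. His proof uses only small potentials in the *mechanical* class
$$
H(q,p)=\tfrac12|p|^2+U(q).\tag{1}
$$
For $n\ge2$ he obtained impossibility only under extra hypotheses that reduce the problem to $n=1$. The integrator must either leave unchanged the variables absent from $H$, or treat identical uncoupled subsystems independently. He stated the unrestricted question as open and conjectured that a result like his theorem still holds. This leaves two questions for each $n\ge2$:

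- **(Q1)** Is there such an integrator for arbitrary smooth Hamiltonians?
- **(Q2)** Is there one for mechanical Hamiltonians with general potential?

The positive results known to us either restrict the Hamiltonian or change it.

- McLachlan and Quispel [4] conserve both quantities for special Hamiltonians that split into exactly solvable pieces.
- Chartier and Faou [5] conserve volume and a spline approximation of $H$. Energy-stepping methods [6] conserve the energy of a piecewise constant approximation of $U$.
- Nishimura, Dunson and Lu [7] conserve both for the kinetic energy $\sum_i|p_i|$.
- Discrete gradient methods conserve (1), but their Jacobian is not $1$. In sampling, this causes a bias unless the Jacobian is computed and used in a rejection step [8].

### 1.2 Results

The answer to (Q2) is yes. Write $R(q,p)=(q,-p)$.

**Theorem 1.** *Let $n\ge3$ and $L\ge0$. Let $\mathcal C_L$ be the class of Hamiltonians (1) with $U\in C^\infty(\mathbb R^n)$ and $\partial_i^2U\ge-L$ for all $i$. For $Lh^2<4$, the method $\Psi_h$ of Section 3 has the following properties.*

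*(a) It is a diffeomorphism of $\mathbb R^{2n}$, jointly smooth in $(h,q,p)$.*

*(b) $H\circ\Psi_h=H$ and $\det D\Psi_h=1$.*

*(c) $\Psi_h^{-1}=\Psi_{-h}=R\Psi_hR$.*

*(d) It has order two.*

*(e) It is finitely determined on $\mathcal C_L$, by $U$ and $\nabla U$ at no more than $6n-2$ points.*

*For every even order there is a finitely determined method of that order satisfying (a)–(c) under the same condition on $h$.*

Constant mass matrices reduce to (1) by a linear canonical change of variables. For periodic $U$ the method descends to the torus. Singular potentials are treated in Section 6.

Away from equilibria we can also treat $n=2$ and position-dependent masses. Consider two families with smooth coefficients:

- **(I)** $n=2$ and $H$ of the form (1).
- **(II)** $n\ge3$ and $H=\frac12(p-A(q))^{\mathsf T}M(q)^{-1}(p-A(q))+U(q)$, with $M(q)$ symmetric positive definite.

**Theorem 2.** *Let $H_0$ belong to family (I) or (II), and let $K$ be a compact set containing no equilibrium of $H_0$. Let $\mathcal C$ consist of the members of that family whose coefficients are within $\varepsilon$ of those of $H_0$ in $C^4$. For some $\varepsilon,h_0>0$ there is a symmetric integrator, finitely determined on $\mathcal C$ and of order two on $K$, such that $\Psi_h^H$ is a diffeomorphism of $\mathbb R^{2n}$ conserving $H$ and volume for all $H\in\mathcal C$ and $|h|\le h_0$.*

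The answer to (Q1) is no. In the next theorem the step size is fixed and suppressed, and $|A|$ denotes Lebesgue measure.

**Theorem 3.** *Let $n\ge1$, let $O\subset\mathbb R^{2n}$ be open, and let $z_0\in O$. Let $\mathcal C$ be a class containing $H$ such that, for each nonnegative $f\in C_c^\infty(O)$, it contains $H+\varepsilon f$ for some $\varepsilon>0$. Suppose that for every $G\in\mathcal C$ the map $\Psi^G:O\to\mathbb R^{2n}$ is continuous, conserves $G$, and satisfies $|\Psi^G(A)|=|A|$ for all bounded open $A\subset O$. Suppose also that $\Psi^H(z_0)\ne z_0$ and that one of the following holds:*

*(i) $\Psi^H$ is injective near $z_0$;*

*(ii) $|\Psi^H(z)-z|<\ell/2$ on some closed ball $W\subset O$ with centre $z_0$ and radius $\ell$.*

*Then the integrator is not finitely determined on $\mathcal C$.*

Consistency at a non-equilibrium point $z_0$ gives $\Psi_h^H(z_0)\ne z_0$ for small $h>0$. Condition (ii) holds for small $h$ whenever $\Psi_h^H\to\mathrm{id}$ uniformly near $z_0$. The alternative (i) or (ii) is our only addition to Tupper's hypotheses. The number of evaluation points need not be bounded, and they may depend on $z$ in any way.

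### 1.3 Origin of the method

Li, Li and Shang [9] study splitting methods that carry an auxiliary scalar $r\approx\sqrt{V(z)+C}$. They show that a damping substep $z\mapsto Tz$ should be lifted to the scalar by the chain rule:
$$
(z,r)\longmapsto\Bigl(Tz,\ \sqrt{r^2+V(Tz)-V(z)}\Bigr).\tag{2}
$$
This lift transports the defect $r^2-V(z)$ unchanged. It is defined as long as the radicand is positive.

We take $r$ to be the polar radius of two physical momenta, and choose $V$ so that the defect is $2H$. The lift then conserves energy. It also conserves volume, because it translates $r^2$ and $\mathrm d(r^2/2)\,\mathrm d\theta$ is planar area. The two momenta act as an energy reservoir, like Creutz's demon [10].

The main difficulty is positivity, since our $r$ can vanish. We overcome it by choosing $T$ to reflect chords of an energy sublevel set about their midpoints. This reflection is the overrelaxation move of slice sampling [11]. We also use the splitting by degrees of freedom from [4], and in Theorem 2 a splitting into planar fields in the manner of Feng and Shang [12].

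We use the following standard facts [13, §§II.3, II.4, VI.3].

- The symplectic Euler and implicit midpoint rules preserve area for planar Hamiltonian systems.
- A smooth, consistent, symmetric method has order at least two.
- If $\Psi_h$ is symmetric of order $2k$, then Suzuki's composition
$$
\Psi_{ah}^2\circ\Psi_{(1-4a)h}\circ\Psi_{ah}^2,\qquad a=\bigl(4-4^{1/(2k+1)}\bigr)^{-1},\tag{3}
$$
is symmetric of order $2k+2$. Here $|a|<1$ and $|1-4a|<1$.

## 2. The lift

Suppose that $H=\frac12|w|^2+H_1(\zeta)$, where $w=r(\cos\theta,\sin\theta)\in\mathbb R^2$ and $\zeta\in\mathbb R^{2n-2}$.

**Lemma 4.** *On $\{w\ne0\}$, the functions $(\zeta,\theta,H)$ are volume-preserving coordinates. Let $T_E:(\zeta,\theta)\mapsto(\zeta',\theta')$ be a smooth family of maps with Jacobian $1$. Define its lift by taking $E=H(\zeta,w)$ and*
$$
r'=\sqrt{r^2+2H_1(\zeta)-2H_1(\zeta')}.\tag{4}
$$
*Wherever $r>0$ and the radicand is positive, the lift conserves $H$ and has Jacobian $1$.*

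*Proof.* We have $\mathrm dw=\mathrm d(r^2/2)\,\mathrm d\theta$, and $H$ differs from $r^2/2$ by a function of $\zeta$. This proves the first claim. In these coordinates the lift is $(\zeta,\theta,E)\mapsto(T_E(\zeta,\theta),E)$. ∎

For (1), the Hamiltonian vector field is $\sum_iX_i$, where
$$
X_i=p_i\,\partial_{q_i}-\partial_iU\,\partial_{p_i}.
$$
Each $X_i$ conserves $H$. Lemma 4 already shows that Tupper's theorem, which concerns small potentials and a neighbourhood of one free trajectory, has no analogue for mechanical systems when $n\ge2$. No equation involving $U$ at unknown points is needed for this.

**Proposition 5.** *Let $n\ge2$. There is a consistent method for (1) that evaluates $U$ and $\nabla U$ only at $n+1$ successively computed points and has the following property. If $|\nabla U|,|\nabla^2U|\le\Lambda$ and $|h|\le h_0(\Lambda,n)$, it is injective on $\{|p-e_1|<1/2\}$ and conserves energy and volume there.*

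*Proof.* Take $w=(p_1,p_2)$. For $i\ge3$, approximate the flow of $X_i$ by the lift of
$$
p_i'=p_i-h\,\partial_iU(q),\qquad q_i'=q_i+hp_i'.
$$
In the coordinates of Lemma 4 we have $\partial r/\partial q_1=-\partial_1U/r$. Hence $X_1$ is the planar Hamiltonian field in $(q_1,\theta)$ with Hamiltonian $r\sin\theta$. Lift its symplectic Euler step
$$
\theta'=\theta+\frac{h\,\partial_1U(q)}{r}\sin\theta',\qquad q_1'=q_1+hr\cos\theta'.
$$
The first equation is Kepler's equation. It has a unique solution when $|h\,\partial_1U|<r$ and needs no further evaluation of $U$. Treat $X_2$ by exchanging the indices $1$ and $2$.

On $\{|p-e_1|<3/4\}$, each of these $n$ maps is $\mathrm{id}+O(h)$ in $C^1$, uniformly in $q$. For small $h$ their composition is therefore defined and injective on the convex set $\{|p-e_1|<1/2\}$. Lemma 4 gives the conservation laws. ∎

This method breaks down near $w=0$. The next one does not.

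## 3. Proof of Theorem 1

We write $g[a,b]$ and $g[a,b,c]$ for divided differences. By the Hermite–Genocchi formula, they are smooth symmetric functions of their nodes, and $2g[a,b,c]$ is an average of $g''$.

### 3.1 The method

For each $i$, fix two distinct indices $j,k\ne i$. This is where $n\ge3$ is used. Write
$$
x=q_i,\qquad v=p_i,\qquad w=(p_j,p_k),\qquad \tau=h/2.
$$
All other variables are frozen, and $V(x)$ denotes $U$ as a function of $q_i$.

**The coordinate step** $C_h^i:(x,v,w)\mapsto(x',v',w')$.

1. Set
$$
y=x+\tau v,\qquad E=\tfrac12v^2+\tfrac12|w|^2+V(x),\qquad \phi(s)=\tfrac12s^2+V(y+\tau s).
$$
2. Find the two roots $s_-\le s_+$ of $\phi(s)=E$.
3. Set
$$
v'=v+s_-+s_+,\qquad x'=y+\tau v',\qquad w'=\rho w,\qquad
\rho=\left(\frac{\phi[s_-,s_+,v']}{\phi[s_-,s_+,-v]}\right)^{1/2}.\tag{5}
$$

Thus $v'$ is the reflection of $-v$ in the midpoint of $[s_-,s_+]$. The full method is
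$$
\Psi_h=C^1_{h/2}\circ\dots\circ C^{n-1}_{h/2}\circ C^n_h\circ C^{n-1}_{h/2}\circ\dots\circ C^1_{h/2}.\tag{6}
$$

### 3.2 Properties of the coordinate step

We drop the index $i$ from $C^i_h$.

**The step is well defined.** We have
$$
\phi''(s)=1+\tau^2V''(y+\tau s)\ge\kappa:=1-Lh^2/4>0,
\qquad
\phi(-v)=E-\tfrac12|w|^2\le E.
$$
So $\phi$ is strongly convex, and $\phi=E$ has either two simple roots or one double root. Every second divided difference of $\phi$ is at least $\kappa/2$. Hence $0<\rho<\infty$.

**Energy.** Newton's interpolation formula gives
$$
E-\phi(s)=(s-s_-)(s_+-s)\,\phi[s_-,s_+,s],
$$
also in the case of a double root. The product $(s-s_-)(s_+-s)$ is invariant under $s\mapsto s_-+s_+-s$. This reflection sends $-v$ to $v'$, so
$$
E-\phi(v')=\rho^2\bigl(E-\phi(-v)\bigr)=\tfrac12|w'|^2.\tag{7}
$$
Since $\phi(v')=\frac12v'^2+V(x')$, the step conserves $E$, and therefore $H$. Equation (7) also shows that the update of $w$ is the lift (4), with positive radicand whenever $w\ne0$.

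**Smoothness.** The individual roots are not smooth where they merge. We show that symmetric functions of them are.

First, suppose that $g(t,\eta)$ is smooth and even in $t\in\mathbb R$. Then $g(|\xi|,\eta)$ is smooth in $(\xi,\eta)$ for $\xi\in\mathbb R^3$ (cf. Whitney [14]). Indeed,
$$
g_1(t,\eta):=\frac{\partial_tg(t,\eta)}{t}=\int_0^1\partial_t^2g(ut,\eta)\,\mathrm du
$$
is again smooth and even, and $\partial_{\xi_l}\bigl(g(|\xi|,\eta)\bigr)=\xi_l\,g_1(|\xi|,\eta)$, including at $\xi=0$. Derivatives in $\eta$ preserve evenness. The claim follows by induction on the order of differentiation.

Now let $m$ be the minimizer of $\phi$. By the implicit function theorem it is smooth in $h$, $y$ and the frozen variables. Put
$$
\psi(s)=(s-m)\sqrt{2\phi[m,m,s]},\qquad\text{so that}\qquad \phi(s)=\phi(m)+\tfrac12\psi(s)^2.
$$
From $\psi\psi'=\phi'$ and $\psi'(m)=\sqrt{\phi''(m)}$ we get $\psi'>0$. Also $|\psi(s)|\ge\sqrt\kappa\,|s-m|$. So $\psi$ is a diffeomorphism of $\mathbb R$, and both $\psi$ and $\psi^{-1}$ are jointly smooth in the parameters.

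Set $\xi=(\psi(-v),w)\in\mathbb R^3$. Then $E-\phi(m)=\frac12|\xi|^2$, and
$$
s_\pm=\psi^{-1}(\pm|\xi|).
$$
A smooth symmetric function of $(s_-,s_+)$, possibly with further parameters, is therefore a smooth even function evaluated at $|\xi|$. This applies to $s_-+s_+$ and to $\phi[s_-,s_+,s]$. Hence (5) is smooth in $(h,q,p)$.

**Volume.** Suppose that $w\ne0$. The roots are then simple, and $\sigma=s_-+s_+$ is a smooth function of $y$, $E$ and the frozen variables. Fixing $H$ and the frozen variables fixes $E$. The map $(x,v)\mapsto(x',v')$ is then a composition of three shears:
$$
(x,v)\mapsto(y,v)\mapsto\bigl(y,\,v+\sigma(y,E)\bigr)=(y,v')\mapsto(y+\tau v',v').
$$
The polar angle of $w$ is unchanged. Lemma 4 gives $\det DC_h=1$ for $w\ne0$, and continuity extends this to $w=0$.

**Reversibility.** Apply $C_h$ to $(x',-v',-w')$. Since $x'-\tau v'=y$ and energy is conserved, the quantities $y$, $E$, $\phi$ and $s_\pm$ are the same as before. The new velocity is $-v'+\sigma=-v$, the new position is $y-\tau v=x$, and the new scaling factor is $1/\rho$. Thus
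$$
C_hRC_h=R.
$$
Next apply $C_{-h}$ to $(x,-v,-w)$. Again $y$ and $E$ are unchanged, while $\phi(s)$ becomes $\phi(-s)$. The roots change sign and the output is $(x',-v',-w')$. Thus $C_{-h}R=RC_h$. Together these identities give
$$
C_{-h}=RC_hR=C_h^{-1}.\tag{8}
$$
In particular $C_h$ is a diffeomorphism.

**Consistency.** Put $x_\pm=y+\tau s_\pm$. The identity $\phi[s_-,s_+]=0$ reads $\sigma/2+\tau V[x_-,x_+]=0$. So (5) can be written as
$$
v'=v-hV[x_-,x_+],\qquad x'=x+\frac h2(v+v'),\qquad
\rho^2=\frac{2+h^2V[x_-,x_+,x']}{2+h^2V[x_-,x_+,x]}.\tag{9}
$$
The divided differences are smooth by the argument above, and $x_\pm=x$ when $h=0$. Therefore $C^i_h=\mathrm{id}+hX_i+O(h^2)$, locally uniformly.

**Finite determination.** Let $\widetilde U$ be another admissible potential. Suppose that $\widetilde V=V$ at $x,x_-,x_+,x'$ and that $\widetilde V'(x)=V'(x)$. Then $\widetilde E=E$ and $\widetilde\phi(s_\pm)=E$.

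If $s_-<s_+$, strong convexity shows that these are all the roots of $\widetilde\phi=E$. If $s_-=s_+$, this root equals $-v$, and $\widetilde\phi'(-v)=\phi'(-v)=0$, so it is again a double root. In both cases $v'$ and $x'$ are unchanged. If $w\ne0$, equation (7) shows that $\rho$ is unchanged. If $w=0$, then $w'=0$ for both potentials.

### 3.3 Conclusion of the proof

Properties (a) and (b) pass to the composition (6). Property (c) follows from (8), because (6) is palindromic. The method is consistent with $\sum_iX_i$ and symmetric, which gives (d).

There are $2n-1$ coordinate steps. Each uses at most three points besides its starting point, for a total of at most $3(2n-1)+1=6n-2$. This gives (e).

Iterating (3) gives every even order. No substep is longer than $|h|$, so the condition $Lh^2<4$ still suffices. ∎

**Remarks.** For quadratic $V$, formula (9) gives $\rho=1$, and the coordinate step is the implicit midpoint rule. The example $V=-Lx^2/2$ shows that the condition $Lh^2<4$ is sharp for this step. In general $\rho=1+O(h^3)$. This factor couples degrees of freedom that $H$ leaves uncoupled, so Tupper's conditional result for uncoupled subsystems does not apply.

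## 4. Proof of Theorem 2

**Step 1: normal form.** In both families there are volume-preserving coordinates $(w,\zeta)$ in which $H=\frac12|w|^2+H_1(\zeta)$. In family (I), take $w=p$ and $\zeta=q$. In family (II), put $B=M^{-1/2}$ and $\pi=B(q)(p-A(q))$, and take
$$
w=(\pi_1,\pi_2),\qquad \zeta=\bigl(q,\ \pi_3/\det B(q),\ \pi_4,\dots,\pi_n\bigr).
$$

**Step 2: charts.** We show that every point of $K$ has a volume-preserving chart $(u_1,\dots,u_{2n-1},E)$ with $E=H$. We first do this for $H=H_0$.

If $w\ne0$ at the point, use Lemma 4.

If $w=0$, then $\nabla H_1\ne0$, since the point is not an equilibrium. Reorder the variables so that $\zeta=(t,\eta)$ with $\partial_tH_1\ne0$. Near the point, let $b=b(\eta,E)$ be the unique nearby solution of $H_1(b,\eta)=E$. Let $c$ be the divided difference of $H_1(\cdot,\eta)$ at $t$ and $b(\eta,H)$. Then $c$ is smooth and nonzero, and
$$
\tfrac12|w|^2=(b-t)\,c.
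$$
Put $\widehat w=w/\sqrt{|c|}$. It has the same polar angle $\theta$ as $w$, and $\frac12|\widehat w|^2=\pm(b-t)$. Since $b$ depends only on $(\eta,E)$, for $w\ne0$ we get
$$
\mathrm d\widehat w\,\mathrm d\eta\,\mathrm dE=\pm\,\mathrm dt\,\mathrm d\theta\,\mathrm d\eta\,\mathrm dE=\pm\,\mathrm dw\,\mathrm d\zeta.
$$
By continuity the Jacobian is also $\pm1$ at $w=0$. So $(u,E)=(\widehat w,\eta,H)$ is the required chart.

Cover $K$ by finitely many small balls $O_j$ whose closures lie in such charts. Choose $\chi_j\in C_c^\infty(O_j)$ with $\sum_j\chi_j=1$ near $K$. These choices are now fixed. The chart formulas involve at most one derivative of the coefficients. For small $\varepsilon$ they therefore define charts on the same balls for all $H\in\mathcal C$, with uniform $C^3$ bounds on the charts and their inverses.

**Step 3: splitting.** Let
$$
\lambda=p\cdot\mathrm dq,\qquad \omega=-\mathrm d\lambda,\qquad \Omega=\frac{\omega^n}{n!},\qquad
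\alpha=-\frac{\lambda\wedge\omega^{n-2}}{(n-1)!}.
$$
For a $(2n-3)$-form $\beta$, define a vector field $Y_\beta$ by $\iota_{Y_\beta}\Omega=\mathrm dH\wedge\mathrm d\beta$. The Hamiltonian field $X_H$ satisfies $\iota_{X_H}\omega=\mathrm dH$, so $X_H=Y_\alpha$. Hence $X_H=\sum_jY_{\chi_j\alpha}$ near $K$.

In the $j$th chart, write
$$
\chi_j\alpha=\sum_{k<l}F_{jkl}\,\mathrm du^{(kl)}+\mathrm dE\wedge\gamma_j,
$$
where $\mathrm du^{(kl)}$ is the wedge product of all $\mathrm du_m$ with $m\ne k,l$. The last term contributes nothing to $Y_{\chi_j\alpha}$. Since the chart preserves volume, the term with coefficient $F=F_{jkl}$ contributes
$$
\pm\bigl(\partial_{u_l}F\ \partial_{u_k}-\partial_{u_k}F\ \partial_{u_l}\bigr).\tag{10}
$$
This is a planar Hamiltonian field, with $E$ and the other coordinates frozen. It has compact support in the chart. Extend it by zero to $\mathbb R^{2n}$. Its Lipschitz constant is bounded uniformly over $\mathcal C$.

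**Step 4: the method.** Apply the implicit midpoint rule to (10) in chart coordinates. For $|h|\le h_0$, with $h_0$ uniform over $\mathcal C$, the midpoint equation has a unique solution and defines a diffeomorphism. This map fixes $E$ and preserves volume. It is the identity off $\operatorname{supp}F$, so it maps $\operatorname{supp}F$ onto itself.

Transport the map to phase space and extend it by the identity. Compose all these maps with step $h/2$ in some order, and then in the reverse order. The result is a symmetric family of diffeomorphisms conserving $H$ and volume. It is consistent with $X_H$ near $K$, so it has order two on $K$.

**Step 5: finite determination.** A substep in chart $j$ fixes every point outside $\operatorname{supp}\chi_j$, for all $H$. For any other starting point, the start, midpoint and end correspond to three points of $\operatorname{supp}\chi_j$. The equations relating these points involve only finitely many derivatives of the coefficients, at the three points and at the associated points $(b,\eta)$. Since $H$ is quadratic in $p$, these data are determined by finitely many derivatives of $H$.

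If $\widetilde H\in\mathcal C$ has the same data, the same three points solve its equations. Uniqueness of $b$ and of the midpoint solution gives the same output. ∎

## 5. Proof of Theorem 3

We show that a bump added to $H$ inside a small ball must change the integrator somewhere on the boundary of that ball. We then use this repeatedly to find one point whose image depends on $H$ in infinitely many disjoint regions.

We use standard properties of the Brouwer degree [15]. It is invariant under homotopies whose boundary values avoid the target point. Nonzero degree implies that the point is attained. A continuous injection has degree $\pm1$ at the image of each interior point.

Write $\Psi=\Psi^H$. Images of open sets are $\sigma$-compact, hence measurable. The volume hypothesis has two consequences:

- $\Psi$ maps compact null sets to null sets, by outer regularity.
- The images of two disjoint bounded open sets meet in a null set, by additivity.

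Since $\Psi(z_0)\ne z_0$, there is a closed ball $B_0\subset O$ about $z_0$ with $\Psi(B_0)\cap B_0=\emptyset$. In case (i), shrink it so that $\Psi$ is injective on $B_0$. In case (ii), let $D$ be the open ball of radius $\ell/2$ about $z_0$, and shrink $B_0$ so that $B_0\subset\operatorname{int}W$ and $\Psi(B_0)\subset D$.

**Lemma 6.** *Let $B\subset B_0$ be an open ball. Let $f\in C_c^\infty(B)$ be nonnegative and not identically zero, with $G=H+f\in\mathcal C$. Then $\Psi^G\ne\Psi$ at some point of $\partial B$.*

*Proof.* Suppose that $\Psi^G=\Psi$ on $\partial B$. We first show that
$$
\bigl|\Psi(B)\setminus\Psi^G(B)\bigr|=0.\tag{11}
$$

In case (i), every $y\in\Psi(B)$ satisfies $\deg(\Psi^G,B,y)=\deg(\Psi,B,y)=\pm1$. So $y\in\Psi^G(B)$.

In case (ii), define a continuous map $F$ on $W$ by $F=\Psi^G$ on $\overline B$ and $F=\Psi$ elsewhere. On $\partial W$ we have $|F(z)-z|<\ell/2$. The linear homotopy from the identity to $F$ therefore avoids $D$ on $\partial W$, and so $F(W)\supset D$. Hence
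$$
\Psi(B)\subset D\subset\Psi^G(B)\cup\Psi(W\setminus B).
$$
The set $W\setminus B$ is the union of two spheres and an open set disjoint from $B$. By the two consequences above, $\Psi(B)\cap\Psi(W\setminus B)$ is null. This proves (11).

Now choose $b\in B$ and $c\in\mathbb R$ with $H(b)<c<G(b)$. Put
$$
A=B\cap\{H<c\},\qquad A'=B\cap\{G<c\}.
$$
Then $A'\subset A$, and $A\setminus A'$ contains a neighbourhood of $b$. So $|A'|<|A|$.

Every $y\in\Psi(A)$ lies outside $B_0$, so $G(y)=H(y)<c$. By (11), almost every such $y$ equals $\Psi^G(z)$ for some $z\in B$. Conservation of $G$ gives $G(z)=G(y)<c$, that is, $z\in A'$. Therefore
$$
|A|=|\Psi(A)|\le|\Psi^G(A')|=|A'|,
$$
a contradiction. ∎

We now construct closed balls $B_0\supset B_1\supset\cdots$ and bumps $f_1,f_2,\dots$. Given $B_{k-1}$, let $B$ be the concentric open ball of half its radius. Choose a nonnegative, nonzero $f_k\in C_c^\infty(B)$ with $H+f_k\in\mathcal C$.

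By Lemma 6, the maps $\Psi^{H+f_k}$ and $\Psi$ differ at a point of $\partial B$. This point lies in the interior of $B_{k-1}$ and outside $\operatorname{supp}f_k$. By continuity, the two maps differ at every point of some closed ball of positive radius
$$
B_k\subset B_{k-1}\setminus\operatorname{supp}f_k.
$$

The supports of the $f_k$ are pairwise disjoint. Choose $z_*\in\bigcap_kB_k$. Then
$$
\Psi^{H+f_k}(z_*)\ne\Psi^H(z_*)\qquad\text{for every }k.
$$
Any finite set of points misses $\operatorname{supp}f_k$ for some $k$. At those points all derivatives of $H+f_k$ and $H$ agree. Hence no finite set of data determines $\Psi^H(z_*)$. ∎

## 6. Consequences

Throughout this section $n\ge3$ and $H$ has the form (1).

**Corollary 7 (singular potentials).** *Let $U$ be smooth on an open subset of $\mathbb R^n$ or $\mathbb T^n$, with compact sublevel sets. For each $E_0$ there is $h_0>0$ such that, for $|h|\le h_0$, the construction gives a smooth, reversible, second-order integrator on $\{H\le E_0\}$ that conserves energy and volume.*

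This covers Lennard-Jones particles in a periodic box.

*Proof.* Choose a smooth nondecreasing $g$ with $g(u)=u$ for $u\le E_0+1$ and $g$ constant for $u\ge E_0+2$. Extend $\widetilde U=g\circ U$ by that constant. It is smooth and constant outside a compact set, so its second derivatives are bounded. The sets $\{\widetilde H<E_0+1\}$ and $\{H<E_0+1\}$ coincide, and $\widetilde H=H$ on them. Apply Theorem 1 to $\widetilde H$. ∎

**Corollary 8 (charged particles).** *Under the hypotheses of Theorem 1, consider $\dot q=p$, $\dot p=S(q)p-\nabla U(q)$, with $S$ smooth and skew-symmetric. Put $Q_h(q,p)=(q,e^{hS(q)}p)$. Then $Q_{h/2}\Psi_hQ_{h/2}$ is a symmetric second-order method that conserves energy and volume.*

*Proof.* The map $Q_h$ is the exact flow of the magnetic term. It rotates $p$ at fixed $q$, so it conserves both quantities. The composition is consistent and symmetric. ∎

For $n=3$ this is the motion of a particle in static electric and magnetic fields. The standard Boris method conserves volume, but its energy can drift [16].

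**Corollary 9 (sampling without rejection).** *Under the hypotheses of Theorem 1, suppose that $e^{-U}$ is integrable, and fix $N\ge1$. Given $q$, draw $p\sim\mathcal N(0,I)$ and let $q'$ be the position component of $\Psi_h^N(q,p)$. The Markov chain $q\mapsto q'$ is exactly reversible with respect to $e^{-U}\mathrm dq$.*

*Proof.* The map $R\Psi_h^N$ is an involution preserving $e^{-H}\mathrm dq\,\mathrm dp$. If $z$ has the corresponding law, the pair $(z,R\Psi_h^Nz)$ is exchangeable. So is the pair of positions. ∎

This is Hamiltonian Monte Carlo with Gaussian momenta, no Metropolis step and no discretization bias in the invariant measure. In the same way, alternating $\Psi_h$ with exact Ornstein–Uhlenbeck steps in $p$ gives a Langevin integrator that leaves the Gibbs measure exactly invariant.

The last consequence is the kind of statement that motivated Tupper's question [2].

**Corollary 10 (infinite-time averages).** *In the setting of Theorem 1 or Corollary 7, let $\Sigma=\{H=E\}$ be compact and contain no equilibrium. Let $\mu$ be its microcanonical probability measure, and suppose that the exact flow $\varphi_t$ is ergodic for $\mu$. For continuous $f$, the limit*
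$$
\bar f_h=\lim_{N\to\infty}\frac1N\sum_{k=0}^{N-1}f\circ\Psi_h^k
$$
*exists $\mu$-almost everywhere, and $\bar f_h\to\int f\,\mathrm d\mu$ in $L^2(\mu)$ as $h\downarrow0$.*

*Proof.* Since $\Psi_h$ conserves $H$ and volume, it preserves $\mu$. By the ergodic theorem, $\bar f_h$ exists and is the orthogonal projection of $f$ onto the $\Psi_h$-invariant functions. We may assume $\int f\,\mathrm d\mu=0$. Each $f\circ\Psi_h^k$ has the same projection as $f$, so for every $N$,
$$
\|\bar f_h\|_{L^2(\mu)}\le\Bigl\|\frac1N\sum_{k=0}^{N-1}f\circ\Psi_h^k\Bigr\|_{L^2(\mu)}.
$$
Take $N=\lfloor T/h\rfloor$. The method converges on $[0,T]$, uniformly on the compact invariant set $\Sigma$. Hence
$$
\limsup_{h\downarrow0}\|\bar f_h\|_{L^2(\mu)}\le\Bigl\|\frac1T\int_0^Tf\circ\varphi_t\,\mathrm dt\Bigr\|_{L^2(\mu)}.
$$
By ergodicity the right side tends to $0$ as $T\to\infty$. ∎

## 7. Scope

As for any implicit method, the conservation laws hold when the defining equations are solved exactly. For the second-order method of Theorem 1, these are $2n-1$ scalar equations per step, each with a strongly convex left side. We do not claim symplecticity, conservation of linear or angular momentum, or a mixing rate for the sampler. For $n=2$ and for variable masses, our methods are consistent on a prescribed compact set without equilibria. We do not know whether that restriction can be removed.
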